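\documentclass[12pt]{report}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Sw}{\mathcal{S}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\eps}{\varepsilon}
\newcommand{\kb}[2]{|#1\rangle\langle #2|}
\renewcommand{\qedsymbol}{$\blacksquare$}
\renewcommand{\bibname}{References}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[chapter]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{observation}[definition]{Observation}
\newtheorem{notation}[definition]{Notation}

\begin{document}

\begin{center}
{\large\bf Geodesic temperance and the limits of Cordes'\\
characterization of pseudo-differential operators}

\bigskip
Claude. Autonomous unpublished manuscript
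\end{center}

\bigskip
\centerline{\bf Resumo}
\medskip

Estudamos a álgebra $\Psi(g)$ dos operadores pseudo-diferenciais de ordem zero associada a uma métrica de Hörmander simplética $g$ em $\R^{2n}$. Mostramos que a temperança geodésica, hipótese sob a qual Bony caracterizou $\Psi(g)$ por comutadores, é automática quando $n=1$ e pode falhar em toda dimensão $n\geq2$. Mostramos também que ela é necessária e suficiente para que $\Psi(g)$ admita uma caracterização do tipo da de Cordes.

\bigskip
\centerline{\bf Abstract}
\medskip

We study the algebra $\Psi(g)$ of pseudo-differential operators of order zero attached to a symplectic H\"ormander metric $g$ on $\R^{2n}$. For the Euclidean metric, Cordes identified it with the Heisenberg-smooth operators. Bony characterized $\Psi(g)$ by commutators under an additional hypothesis, geodesic temperance. We prove that this hypothesis is automatic when $n=1$, and that it can fail in every dimension $n\geq2$.

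We then prove that it is exactly the condition for a theorem of Cordes' type. If it holds, $\Psi(g)$ is the set of operators that are smooth under finitely many one-parameter unitary groups. If it fails, $\Psi(g)$ is not stable under $C^\infty$ functional calculus, and so it is not the algebra of smooth elements for any family of closed derivations or for any unitary representation of a Lie group.

\newpage
\centerline{\bf Introduction}
\bigskip

Consider the operators on $L^2(\R^n)$ whose symbols are bounded together with all their derivatives. By theorems of Beals \cite{Be} and Cordes \cite{Co}, they can be recognized without looking at a symbol. They are the Heisenberg-smooth operators: those whose conjugates by translations and by modulations depend smoothly, in norm, on the parameter. Merklen's thesis \cite{Me} uses this fact to prove the scalar case of a conjecture of Rieffel \cite{Ri}, and reduces the case of a separable $C^*$-algebra of coefficients to a vector-valued form of Cordes' theorem. That line of work was continued in \cite{MM}, and Cabral and Melo \cite{CM} proved the conjecture for unital $C^*$-algebras.

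In the present work the symbols are scalar, and what varies is the geometry of phase space. We ask for which calculi a characterization like that of Cordes exists. Several particular calculi are known to have one; see \cite{Co,Ta}.

\medskip
The general setting is the Weyl--H\"ormander calculus \cite{Ho,Le}. A H\"ormander metric $g$ on $\R^{2n}$ determines a symbol class $S(1,g)$ and an algebra $\Psi(g)$ of bounded operators. The metric is called symplectic if it equals its dual $g^\sigma$. The Euclidean metric is symplectic and gives Cordes' algebra. The classes $S^0_{\delta,\delta}$, $0\leq\delta<1$, also come from symplectic metrics, and every class $S(1,g)$ is contained in the class of a symplectic metric.

Bony and Chemin \cite{BC} described $\Psi(g)$, for every $g$, by estimates on microlocalized pieces of an operator. Bony \cite{Bo1,Bo2} obtained a criterion that involves only iterated commutators, and deduced that functions of pseudo-differential operators are pseudo-differential. For this he assumed \emph{geodesic temperance}: the ratio of $g_X$ to $g_Y$ grows at most polynomially with the geodesic distance from $X$ to $Y$. He gave sufficient conditions for it, which cover the Beals--Fefferman calculus. It has since been carried as a hypothesis, for instance in \cite{Le,BSS,PP}. To our knowledge, no H\"ormander metric violating it was known, nor was it known whether Bony's conclusions need it. We settle both questions. The first answer is the following (Theorems \ref{plane} and \ref{example}).

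\begin{quote}
\em Every H\"ormander metric on $\R^{2}$ is geodesically temperate. For every $n\geq2$ there is a symplectic H\"ormander metric on $\R^{2n}$ that is not.
\end{quote}

\noindent The second answer is Theorem \ref{main}.

\begin{quote}
\em For a symplectic H\"ormander metric $g$, the following are equivalent: $g$ is geodesically temperate; $\Psi(g)$ is the set of operators that are smooth under finitely many suitable one-parameter unitary groups; Bony's commutator criterion holds; $\Psi(g)$ is the algebra of smooth elements for some family of closed derivations; $\Psi(g)$ is stable under $C^\infty$ functional calculus.
\end{quote}

\noindent Thus for $n\geq2$ there are Weyl--H\"ormander calculi in which a smooth function of a self-adjoint operator of order zero need not be pseudo-differential, and no choice of commutators describes such a calculus. On the positive side, Bony's criterion uses an infinite-dimensional space of Hamiltonians. We show that finitely many suffice, as they do in Cordes' theorem.

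\medskip
Chapter 1 fixes the notation, introduces a second distance $\rho$ on phase space, and treats the case $n=1$.

Chapter 2 contains the counterexample. We first prescribe the metric along a curve, using a Weierstrass function. The oscillations of this function make the prescription temperate, while the ratios of the metric grow like $\exp(t^\alpha)$ along the curve. We then extend the metric to the whole space and keep it symplectic.

In Chapter 3 we prove the characterization by finitely many groups. The analytic part adapts the confinement technique of \cite{BC} and the commutator argument of \cite{Bo1}. The geometric part is an embedding lemma for spaces of polynomial growth, proved in Appendix A.

In Chapter 4 we show that $C^\infty$ functional calculus forces geodesic temperance, and we assemble the main theorem. Appendix B recalls a standard fact about derivations.

The equivalence is proved for symplectic metrics only. We also do not study stability under inversion, which is weaker than stability under $C^\infty$ functional calculus.

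\chapter{}

In this chapter we express geodesic temperance as an inequality between two distances on phase space. We then prove that it always holds in dimension $n=1$.

\bigskip
Let $W=\R^n_x\times\R^n_\xi$, with its standard symplectic form $\sigma$. A \emph{metric} is a Borel family $(g_X)_{X\in W}$ of positive definite quadratic forms on $W$. Its dual is $g^\sigma_X(T)=\sup_{S\neq0}\sigma(T,S)^2/g_X(S)$. We write $(g_X/g_Y)^{\pm1}\leq C$ for $C^{-1}g_Y\leq g_X\leq Cg_Y$. The letters $C$ and $c$ denote positive constants. They may change from line to line, but never depend on the points or indices in the formula.

\begin{definition}
We call $g$ a \emph{H\"ormander metric} if $g\leq g^\sigma$ and there are $C_0,N_0$ such that, for all $X,Y$,
\begin{gather*}
g_X(X-Y)\leq C_0^{-1}\ \Longrightarrow\ (g_X/g_Y)^{\pm1}\leq C_0,\\
(g_X/g_Y)^{\pm1}\leq C_0\bigl(1+g^\sigma_X(X-Y)\bigr)^{N_0}.
\end{gather*}
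It is \emph{symplectic} if $g=g^\sigma$. It is \emph{geodesically temperate} if
\[
(g_X/g_Y)^{\pm1}\leq C\bigl(1+d(X,Y)\bigr)^{N}
\]
for some $C,N$, where $d(X,Y)$ is the infimum of the $g^\sigma$-lengths of the piecewise $C^1$ curves from $X$ to $Y$.
\end{definition}

Some authors measure lengths with the geometric mean $g^\#$ of $g$ and $g^\sigma$. The two conventions agree for symplectic metrics, and Theorem \ref{plane} holds for both.

\begin{notation}
From now on, except in Theorem \ref{plane}, $g$ is symplectic. We put $|T|_X=g_X(T)^{1/2}$. A metric with $g=g^\sigma$ is a H\"ormander metric if and only if, for some $C,N$,
\begin{equation}\label{temp}
(g_X/g_Y)^{\pm1}\leq C(1+|X-Y|_X)^N .
\end{equation}
We define
\[
w_X(Z)=1+|Z-X|_X,\qquad \rho(X,Y)=\sup_{Z\in W}\,\bigl|\log w_X(Z)-\log w_Y(Z)\bigr| .
\]
Clearly $\rho$ is symmetric and satisfies the triangle inequality.
\end{notation}

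\begin{lemma}\label{rho}
For all $X,Y\in W$:

(a) $w_X(Y)\leq e^{\rho(X,Y)}$ and $(g_X/g_Y)^{\pm1}\leq e^{2\rho(X,Y)}$;

(b) $\rho(X,Y)\leq C\log(2+|X-Y|_X)$.
\end{lemma}

\begin{proof}
For (a), take $Z=Y$ in the definition of $\rho$, and then let $Z$ tend to infinity along a line. For (b), let $L\geq1$ be the least number with $(g_X/g_Y)^{\pm1}\leq L^2$. The triangle inequality gives
\[
w_X(Z)\leq L\,w_X(Y)\,w_Y(Z),\qquad w_Y(Z)\leq L\,w_X(Y)\,w_X(Z).
\]
So $e^{\rho(X,Y)}\leq L\,w_X(Y)$, and we conclude by \eqref{temp}.
\end{proof}

\begin{lemma}\label{chain}
(a) $d(X,Y)\leq Ce^{C\rho(X,Y)}$.

(b) Any two points $X,Y$ are joined by a chain $X=Z_0,\dots,Z_k=Y$ with $|Z_{j+1}-Z_j|_{Z_j}\leq1$ and $k\leq C(1+d(X,Y))$.

(c) The metric $g$ is geodesically temperate if and only if
\begin{equation}\label{gt}
\rho(X,Y)\leq C\log\bigl(2+d(X,Y)\bigr)\qquad\text{for all }X,Y.
\end{equation}
\end{lemma}

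\begin{proof}
By \eqref{temp}, the segment from $X$ to $Y$ has length at most $Cw_X(Y)^{N/2+1}$. This gives (a).

Now fix a curve from $X$ to $Y$ of length at most $d+1$, where $d=d(X,Y)$. Let $Z_{j+1}$ be its first point after $Z_j$ with $|Z_{j+1}-Z_j|_{Z_j}=1$, or $Y$ if there is none. Between these two points $g\geq c\,g_{Z_j}$. So every step but the last uses a length at least $c$, and (b) follows.

If \eqref{gt} holds, $g$ is geodesically temperate by Lemma \ref{rho}(a). Conversely, geodesic temperance gives $|T|_X\leq C(2+d)^{C}|T|_Z$ at every point $Z$ of the curve. Integrating its velocity, we get $|X-Y|_X\leq C(2+d)^{C+1}$. Lemma \ref{rho}(b) then gives \eqref{gt}.
\end{proof}

\begin{observation}\label{trivial}
Lemmas \ref{chain}(b) and \ref{rho} show that $(g_X/g_Y)^{\pm1}\leq e^{C(1+d(X,Y))}$ for every symplectic H\"ormander metric. The question is whether this exponential bound can be improved to a polynomial one.
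\end{observation}

\begin{definition}
A \emph{weight} is a positive function $m$ with $(m(X)/m(Y))^{\pm1}\leq Cw_X(Y)^N$ for some $C,N$. The Fr\'echet space $S(m,g)$ consists of the smooth functions $a$ on $W$ such that, for every $k\geq0$,
\begin{equation}\label{symbol}
|\partial_{T_1}\cdots\partial_{T_k}a(X)|\leq C_k\,m(X)\,|T_1|_X\cdots|T_k|_X .
\end{equation}
The best constants $C_k$ are its seminorms. We write $\dot S(g)$ for the space of smooth functions that satisfy \eqref{symbol}, with $m=1$, for every $k\geq1$.
\end{definition}

For the Euclidean metric, $\dot S(g)$ contains the coordinates $x_j$ and $\xi_j$.

\medskip
We fix a partition of unity as in \cite[Lemma 18.4.4]{Ho}. It consists of distinct points $X_\mu$, $\mu\in\N$, a radius $r_0\leq1$, and functions $\varphi_\mu\geq0$ supported in the balls $U_\mu=\{Z:|Z-X_\mu|_{X_\mu}\leq r_0\}$. These balls have bounded overlap, the $\varphi_\mu$ are bounded in $S(1,g)$, and $\sum_\mu\varphi_\mu=1$. We write $\rho_{\mu\nu}=\rho(X_\mu,X_\nu)$ and $s_0=2n+1$.

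\begin{lemma}\label{sum}
$\sup_X\sum_\mu e^{-s_0\rho(X,X_\mu)}<\infty$.
\end{lemma}

\begin{proof}
For $Z\in U_\mu$, Lemma \ref{rho} gives $e^{-\rho(X,X_\mu)}\leq Ce^{-\rho(X,Z)}\leq Cw_X(Z)^{-1}$. Since $g$ is symplectic, $\det g_X=1$ for all $X$. So the balls $U_\mu$ all have the same volume, and the sum is at most $C\int w_X(Z)^{-s_0}dZ$. This integral is finite and independent of $X$.
\end{proof}

\begin{theorem}\label{plane}
If $n=1$, every H\"ormander metric, symplectic or not, is geodesically temperate.
\end{theorem}

\begin{proof}
Suppose first that $g$ is symplectic. Take a chain $Z_0,\dots,Z_k$ as in Lemma \ref{chain}(b), and let $\mathcal E\subset\R^2$ be the union of the closed unit balls of the norms $|\cdot|_{Z_j}$. Choose $e,e'\in\mathcal E$ that maximize $|\det(e,e')|$, and indices $i,i'$ with $|e|_{Z_i}\leq1$ and $|e'|_{Z_{i'}}\leq1$. By Cramer's rule, every vector in $\mathcal E$ is a combination of $e$ and $e'$ with coefficients in $[-1,1]$. Hence
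\[
Z_j-Z_i=s_je+s_j'e',\qquad |s_j|,|s_j'|\leq k .
\]
The point $Z=Z_i+s_{i'}e=Z_{i'}-s'_{i'}e'$ satisfies $|Z-Z_i|_{Z_i}\leq k$ and $|Z-Z_{i'}|_{Z_{i'}}\leq k$. By Lemma \ref{rho}(b), $\rho(Z_i,Z_{i'})\leq C\log(2+k)$. By Lemma \ref{rho}(a), $|e'|_{Z_i}\leq(2+k)^C$. It follows that $\rho(Z_i,Z_j)\leq C\log(2+k)$ for every $j$, which proves \eqref{gt}.

For a general metric on $\R^2$ we have $g^\sigma=g/\det g$ and $g^\#=g/\sqrt{\det g}$. If $g_X(X-Y)>C_0^{-1}$, then
\[
g_X^\sigma(X-Y)=g_X^\#(X-Y)^2/g_X(X-Y)\leq C_0\,g^\#_X(X-Y)^2 .
\]
So in all cases $(g_X/g_Y)^{\pm1}\leq C(1+g_X^\#(X-Y))^{2N_0}$. Therefore $g^\#$ is a symplectic H\"ormander metric. By the first part and Lemma \ref{rho}(a), $(g_X/g_Y)^{\pm1}$ is polynomially bounded in the geodesic distance of $g^\#$. That distance is at most $d$, because $g^\#\leq g^\sigma$.
\end{proof}

\chapter{}

In this chapter we construct metrics that are not geodesically temperate. They come close to the exponential bound of Observation \ref{trivial}.

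\begin{theorem}\label{example}
Let $n\geq2$ and $0<\alpha<1$. There are a symplectic H\"ormander metric $g$ on $\R^{2n}$ and points $Y_k$ such that $d(0,Y_k)\to\infty$ and
\[
\sup_{T\neq0}\frac{g_{Y_k}(T)}{g_0(T)}\geq\exp\bigl(c\,d(0,Y_k)^\alpha\bigr).
\]
In particular, $g$ is not geodesically temperate.
\end{theorem}

The metric will depend only on the three variables $y=(y_1,y_2,y_3)=(x_1,x_2,\xi_2)$. We begin by prescribing it along a curve in $\R^3$.

Choose $\lambda>1$ so large that
\[
\frac{2}{\lambda^\alpha-1}+\frac{2\pi}{\lambda^{1-\alpha}-1}\leq\frac1{10},
\]
and consider the Weierstrass function
\[
z(t)=\sum_{j\geq0}\lambda^{j\alpha}\bigl(e^{it/\lambda^j}-1\bigr),\qquad t\in\R .
\]
Let $k\geq0$ and $|t-t'|\leq2\pi\lambda^k$. Bound the increment of the $j$th term by $2\lambda^{j\alpha}$ if $j<k$, and by $2\pi\lambda^{k}\lambda^{j(\alpha-1)}$ if $j>k$. This gives
\begin{equation}\label{weier}
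\Bigl|z(t')-z(t)-\lambda^{k\alpha}\bigl(e^{it'/\lambda^k}-e^{it/\lambda^k}\bigr)\Bigr|\leq\frac{\lambda^{k\alpha}}{10},
\qquad |z(t')-z(t)|\leq3\lambda^{k\alpha}.
\end{equation}

\begin{notation}
With $(\omega_1,\omega_2,\omega_3)=(1,i,-i)$, put
\[
u_j(t)=\operatorname{Re}\bigl(\bar\omega_jz(t)\bigr),\qquad y_j(t)=\int_0^te^{u_j(\tau)}d\tau .
\]
Thus $u_2=\operatorname{Im}z$ and $u_3=-u_2$. We also put
\begin{align*}
E(t,t')&=\exp\max_j|u_j(t)-u_j(t')|,\\
D(t,t')&=1+\max_j|y_j(t)-y_j(t')|\,e^{-\max(u_j(t),u_j(t'))}.
\end{align*}
\end{notation}

At the point $y(t)$, the unit of length in the $j$th direction is meant to be $e^{u_j(t)}$. Then $E$ compares the metrics at two points of the curve, and $D$ measures their separation. The next lemma says that on every long interval some $u_j$ rises well above its values at both ends.

\begin{lemma}\label{bump}
If $k\geq0$ and $t'-t\geq2\pi\lambda^k$, there are $j\in\{1,2,3\}$ and $\tau\in[t,t']$ such that
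\[
u_j(\tau)\geq\max\bigl(u_j(t),u_j(t')\bigr)+\lambda^{k\alpha}/6 .
\]
\end{lemma}

\begin{proof}
There are three indices and two endpoints. So one endpoint $t_*\in\{t,t'\}$ satisfies $u_j(t_*)=\max(u_j(t),u_j(t'))$ for two different indices $j$. The sum of two different $\omega_j$ has modulus at most $\sqrt2$. Hence one of these two indices satisfies $\operatorname{Re}(\bar\omega_je^{it_*/\lambda^k})\leq1/\sqrt2$. Choose $\tau\in[t,t']$ with $|\tau-t_*|\leq2\pi\lambda^k$ and $e^{i\tau/\lambda^k}=\omega_j$. By \eqref{weier},
\[
u_j(\tau)-u_j(t_*)\geq\lambda^{k\alpha}\Bigl(1-\frac1{\sqrt2}-\frac1{10}\Bigr)\geq\frac{\lambda^{k\alpha}}6 .\qedhere
\]
\end{proof}

For the rest of the chapter, $N=18\lambda^\alpha$.

\begin{lemma}\label{twopoint}
$E(t,t')\leq C\,D(t,t')^N$ for all $t,t'$.
\end{lemma}

\begin{proof}
If $|t'-t|<2\pi$, then $E\leq e^3$ by \eqref{weier}. Otherwise we may assume $2\pi\lambda^k\leq t'-t<2\pi\lambda^{k+1}$, with $k\geq0$. Then $\log E\leq3\lambda^{(k+1)\alpha}=N\lambda^{k\alpha}/6$. Take $j$ and $\tau$ from Lemma \ref{bump}. The point $\tau$ lies in a subinterval of $[t,t']$ of length one, on which $u_j\geq u_j(\tau)-3$. So $y_j(t')-y_j(t)\geq e^{u_j(\tau)-3}$, and $\log D\geq\lambda^{k\alpha}/6-3$.
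\end{proof}

We now extend the metric from the curve to $\R^3$. As in McShane's extension of Lipschitz functions, we take infima of model functions. The difficulty is that the coefficients in the directions $y_2$ and $y_3$ must be inverse to each other. For this reason the model below treats $y_3$ with an exponent smaller than one.

\begin{notation}
For $t\in\R$ and $y\in\R^3$, let $\ell_t=e^{-u_2(t)}=e^{u_3(t)}$, $\theta=2N/(2N+1)$, and
\begin{gather*}
a_j=e^{-u_j(t)}|y_j-y_j(t)|,\qquad v_t(y)=1+a_1+a_2+a_3,\\
\Omega_t(y)=(1+a_1+a_2)^{2N}+a_3^\theta,\qquad p(y)=\inf_t\ \ell_t\,\Omega_t(y).
\end{gather*}
Note that $1\leq v_t^\theta\leq\Omega_t\leq2v_t^{2N}$. We say that $t$ is \emph{good for $y$} if $\ell_t\Omega_t(y)\leq2p(y)$.
\end{notation}

\begin{lemma}\label{compare}
There is $M\geq1$ such that, for all $t$ and $y$:

(a) $(p(y)/\ell_t)^{\pm1}\leq Cv_t(y)^M$; in particular $p(y)>0$, so good values exist;

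(b) $E(t,t')\leq Cv_t(y)^M$ whenever $t'$ is good for $y$.
\end{lemma}

\begin{proof}
Let $t'$ be arbitrary. Write $v=v_t(y)$, and write $a_j',v',\Omega'$ for the quantities attached to $(t',y)$. Put $R=\ell_t/\ell_{t'}$ and $\eps=1/(2N+2)$. We claim that
\begin{equation}\label{claim}
R\leq Cv^N(\Omega')^{1-\eps}.
\end{equation}
We may assume $R>1$. Then $e^{-\max(u_3(t),u_3(t'))}=e^{-u_3(t')}/R$, and the triangle inequality through $y$ gives
\[
D(t,t')\leq v+a_1'+a_2'+a_3'/R .
\]
Since $R\leq E(t,t')$, Lemma \ref{twopoint} shows that one of the following holds:
\[
R\leq Cv^N,\qquad R\leq C(a_1'+a_2')^N,\qquad R\leq C(a_3'/R)^N .
\]
In the second case $R\leq C(\Omega')^{1/2}$. In the third, $R\leq C(a_3')^{N/(N+1)}\leq C(\Omega')^{1-\eps}$, because $N/(\theta(N+1))=1-\eps$. This proves \eqref{claim}, which can be rewritten as
\[
\ell_{t'}\Omega'\geq c\,\ell_t\,v^{-N}(\Omega')^{\eps}.
\]
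Taking the infimum over $t'$, we get $p(y)\geq c\,\ell_tv^{-N}$. Also $p(y)\leq2\ell_tv^{2N}$, so (a) holds. If $t'$ is good for $y$, the same inequalities give $(\Omega')^\eps\leq Cv^{3N}$. Thus $v'\leq Cv^{3N/(\eps\theta)}$. Since $D(t,t')\leq v+v'$, Lemma \ref{twopoint} gives (b).
\end{proof}

We introduce the auxiliary function
\[
q(y)=\inf_t\ e^{-u_1(t)}v_t(y)^M .
\]
By Lemma \ref{compare}(b),
\begin{equation}\label{goodq}
e^{-u_1(t)}\leq Cq(y)\qquad\text{if $t$ is good for $y$}.
\end{equation}
In particular $q>0$.

\begin{lemma}\label{ptemp}
There is $M_1$ such that, for all $y,T\in\R^3$,
\[
\Bigl(\frac{p(y+T)}{p(y)}\Bigr)^{\pm1}\leq C\Bigl(1+q(y)|T_1|+p(y)|T_2|+\frac{|T_3|}{p(y)}\Bigr)^{M_1}.
\]
\end{lemma}

\begin{proof}
Let $t$ be good for $y$. The triangle inequality and the subadditivity of $s\mapsto s^\theta$ give
\[
\ell_t\Omega_t(y+T)\leq\ell_t\Omega_t(y)\bigl(1+e^{-u_1(t)}|T_1|+\ell_t|T_2|\bigr)^{2N}+\ell_t^{1-\theta}|T_3|^\theta .
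\]
Using \eqref{goodq} and $\ell_t\leq\ell_t\Omega_t(y)\leq2p(y)$, we obtain
\begin{equation}\label{onesided}
\frac{p(y+T)}{p(y)}\leq C\bigl(1+q(y)|T_1|+p(y)|T_2|\bigr)^{2N}+C\Bigl(\frac{|T_3|}{p(y)}\Bigr)^\theta .
\end{equation}
It remains to bound $R=p(y)/p(y+T)$, and we may assume $R\geq1$. We apply \eqref{onesided} at the point $y+T$ with increment $-T$.

\medskip\noindent\underline{First case:} $T_1=0$. We get
\[
R\leq C(1+p(y)|T_2|)^{2N}+CR^\theta\bigl(|T_3|/p(y)\bigr)^\theta .
\]
Dividing by $R^\theta$ and using $\theta<1$ gives the required bound.

\medskip\noindent\underline{Second case:} $T_2=T_3=0$. We get $R\leq C(1+q(y+T)|T_1|)^{2N}$. Choose $t$ with $e^{-u_1(t)}v_t(y)^M\leq2q(y)$. Then $e^{-u_1(t)}\leq2q(y)$, so $v_t(y+T)\leq v_t(y)(1+2q(y)|T_1|)$. Hence
\[
q(y+T)\leq2q(y)\bigl(1+2q(y)|T_1|\bigr)^M,
\]
and $R\leq C(1+q(y)|T_1|)^{2N(M+1)}$.

\medskip
For general $T$, move first from $y$ to $y^1=y+(T_1,0,0)$ and then from $y^1$ to $y+T$. The estimate for the second move involves $p(y^1)$ and not $q$. The estimate for the first move compares $p(y^1)$ with $p(y)$, in both directions.
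\end{proof}

The function $q$ need not vary slowly in the directions $y_2$ and $y_3$. We replace it by a function built from distances measured with $p$. Put
\[
V_t(y)=1+a_1+p(y)|y_2-y_2(t)|+|y_3-y_3(t)|/p(y),
\]
and let $\bar y=(y_1,y_2(t),y_3(t))$. Lemma \ref{ptemp} gives $(p(\bar y)/p(y))^{\pm1}\leq CV_t(y)^{M_1}$. Lemma \ref{compare}(a) gives $(p(\bar y)/\ell_t)^{\pm1}\leq CV_t(y)^M$, because $v_t(\bar y)=1+a_1$. Hence $v_t(y)\leq CV_t(y)^{M+M_1+1}$. With $M_2=M(M+M_1+1)$, we define
\[
p_1(y)=\inf_t\ e^{-u_1(t)}V_t(y)^{M_2},\qquad \|T\|_y=p_1(y)|T_1|+p(y)|T_2|+\frac{|T_3|}{p(y)} .
\]
By the choice of $M_2$ we have $p_1\geq cq>0$. The infima defining $p$ and $p_1$ may be taken over rational $t$, so both functions are Borel.

\begin{proposition}\label{alltemp}
There is $M_3$ such that, for all $y,y'$ and all $T\neq0$,
\[
\bigl(\|T\|_{y'}/\|T\|_y\bigr)^{\pm1}\leq C\bigl(1+\|y'-y\|_y\bigr)^{M_3}.
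\]
\end{proposition}

\begin{proof}
Let $\delta=1+\|y'-y\|_y$, and let $L$ be the larger of $p(y)/p(y')$ and its inverse. Since $q\leq Cp_1$, Lemma \ref{ptemp} gives $L\leq C\delta^{M_1}$. Choose $t$ with $e^{-u_1(t)}V_t(y)^{M_2}\leq2p_1(y)$. Then $e^{-u_1(t)}\leq2p_1(y)$, and so
\[
V_t(y')\leq L\bigl(V_t(y)+2\|y'-y\|_y\bigr)\leq2L\delta\,V_t(y).
\]
Consequently $p_1(y')\leq C\delta^{M'}p_1(y)$, where $M'=(M_1+1)M_2$. Together with the bound on $L$, this gives
\[
\|T\|_{y'}\leq C\delta^{M'}\|T\|_y\qquad\text{for all }T .
\]
In particular $1+\|y-y'\|_{y'}\leq C\delta^{M'+1}$. Exchanging $y$ and $y'$ in the displayed inequality, we get $\|T\|_y\leq C\delta^{M'(M'+1)}\|T\|_{y'}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{example}]
Evaluate $p_1$ and $p$ at $y=(x_1,x_2,\xi_2)$, and set
\[
g=p_1^2\,dx_1^2+p_1^{-2}d\xi_1^2+p^2dx_2^2+p^{-2}d\xi_2^2+\sum_{j\geq3}(dx_j^2+d\xi_j^2).
\]
Then $g=g^\sigma$. If $y,y'$ correspond to $X,X'$, we have $\|y'-y\|_y\leq\sqrt3\,|X'-X|_X$. So Proposition \ref{alltemp}, applied to the coordinate vectors, gives \eqref{temp}. Thus $g$ is a symplectic H\"ormander metric.

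Let $X(t)$ be the point with $(x_1,x_2,\xi_2)=y(t)$ and all other coordinates zero. Since $v_t(y(t))=V_t(y(t))=1$, we have
\[
p_1(y(t))\leq e^{-u_1(t)},\qquad c\,e^{-u_2(t)}\leq p(y(t))\leq Ce^{-u_2(t)} .
\]
The curve $X(t)$ therefore has bounded speed, and $d(0,X(t))\leq C|t|$.

Take $t_k=\pi\lambda^k/2$ and $Y_k=X(t_k)$. By \eqref{weier}, $u_2(t_k)\geq\frac9{10}\lambda^{k\alpha}$. For the vector $T=\partial/\partial\xi_2$ we obtain
\[
g_{Y_k}(T)/g_0(T)\geq c\exp\bigl(\tfrac95\lambda^{k\alpha}\bigr),\qquad\text{while}\qquad d(0,Y_k)\leq C\lambda^k .
\]
By Observation \ref{trivial}, $d(0,Y_k)\to\infty$. The theorem follows after discarding finitely many $k$.
\end{proof}

\begin{observation}
The lack of smoothness of $g$ plays no role. Averaging $\log p$ and $\log p_1$ with the partition of unity of Chapter 1 gives a smooth symplectic metric equivalent to $g$.
\end{observation}

\chapter{}

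In this chapter we prove a characterization of Cordes' type for every geodesically temperate symplectic metric. Until Proposition \ref{hamilt}, $g$ is an arbitrary symplectic H\"ormander metric.

\bigskip
The Weyl quantization of a symbol $a$ is
\[
a^wu(x)=(2\pi)^{-n}\iint e^{i(x-y)\cdot\xi}\,a\Bigl(\frac{x+y}2,\xi\Bigr)u(y)\,dy\,d\xi ,
\]
and $\Psi(g)=\{a^w:a\in S(1,g)\}$. We use two standard results; see \cite[Theorems 18.5.4, 18.6.2, 18.6.3]{Ho} and \cite[Chapter 2]{Le}.

\begin{itemize}
\item[(I)] If $a_j\in S(m_j,g)$, $j=1,2$, then $a_j^w$ acts continuously on $\Sw(\R^n)$ and on $\Sw'(\R^n)$, and $a_1^wa_2^w=a^w$ with $a\in S(m_1m_2,g)$. Each seminorm of $a$ is bounded by a constant times a product of finite sums of seminorms of $a_1$ and $a_2$. The bound depends on the weights only through the constants $C,N$ in their definition.
\item[(II)] The map $a\mapsto a^w$ is continuous from $S(1,g)$ to the bounded operators on $L^2(\R^n)$. This is the general form of the Calder\'on--Vaillancourt theorem.
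\end{itemize}

Put $m_X(Z)=e^{\rho(X,Z)}$. By the triangle inequality and Lemma \ref{rho}(b), each power $m_X^s$ is a weight, with constants independent of $X$. The following notion is a form of the confinement of \cite{BC}.

\begin{definition}\label{loc}
A family of operators $(K_\iota)$ is \emph{localized} at a family of points $(Y_\iota)$ if $K_\iota=c_\iota^w$ and, for every $s$, each seminorm of $c_\iota$ in $S(m_{Y_\iota}^{-s},g)$ is bounded independently of $\iota$.
\end{definition}

The notion does not change if the points are moved by a bounded $\rho$-distance. The operators $P_\mu=\varphi_\mu^w$ are localized at the points $X_\mu$.

Let $h_X$ be the harmonic oscillator with Weyl symbol $Z\mapsto1+g_X(Z-X)$. By Lemma \ref{rho}(a), this symbol is bounded in $S(m_X^2,g)$, uniformly in $X$.

\begin{lemma}\label{osc}
A family of bounded operators $(K_\iota)$ is localized at $(Y_\iota)$ if and only if $\sup_\iota\|h_{Y_\iota}^kK_\iota h_{Y_\iota}^k\|<\infty$ for every $k\in\N$.
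\end{lemma}

\begin{proof}
Since $g_Y$ is symplectic, there is an affine symplectic map $\chi_Y$ with $g_Y(\chi_Y(Z)-Y)=|Z|^2$. By Lemma \ref{rho} we have $w_Y\leq m_Y\leq Cw_Y^C$, and the norms $|\cdot|_Y$ and $|\cdot|_Z$ differ at most by the factor $m_Y(Z)$. So $(c_\iota^w)$ is localized if and only if the functions $c_\iota\circ\chi_{Y_\iota}$ are bounded in $\Sw(W)$.

By symplectic covariance \cite[Theorem 18.5.9]{Ho}, a unitary operator conjugates $c^w$ to $(c\circ\chi_Y)^w$ and $h_Y$ to $h=1+|x|^2-\Delta$. Finally, a family of Weyl symbols is bounded in $\Sw$ if and only if the kernels are. This happens if and only if the matrix coefficients in the Hermite basis decrease rapidly, uniformly in the family. That is the stated condition, with $h$ in place of $h_{Y_\iota}$.
\end{proof}

\begin{lemma}\label{rules}
Let $(K_\iota)$ and $(K_\iota')$ be localized at $(Y_\iota)$ and $(Y'_\iota)$, respectively.

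(a) If, for some $s$, the symbols $a_\iota$ are uniformly bounded in $S(m_{Y_\iota}^s,g)$, then $(a_\iota^wK_\iota)$ and $(K_\iota a_\iota^w)$ are localized at $(Y_\iota)$.

(b) For every $s\geq0$ there is a continuous seminorm $\|\cdot\|_*$ on $S(1,g)$ such that $\|K_\iota a^wK'_\iota\|\leq\|a\|_*\,e^{-s\rho(Y_\iota,Y'_\iota)}$.

(c) If $(c_\mu^w)$ is localized at $(X_\mu)$, then $c=\sum_\mu c_\mu$ belongs to $S(1,g)$, and $\sum_\mu c_\mu^w=c^w$ in the weak operator topology. The seminorms of $c$ and of the partial sums depend only on the bounds in Definition \ref{loc}.
\end{lemma}

\begin{proof}
Part (a) follows from (I). Part (b) follows from (I), (II) and the inequality $m_Y^{-s}m_{Y'}^{-s}\leq e^{-s\rho(Y,Y')}$.

For (c), Lemma \ref{sum} shows that the series and its derivatives converge absolutely, and that the partial sums are bounded in $S(1,g)$. By (II), the corresponding operators are uniformly bounded. For $u,u'\in\Sw$, the number $\langle c^wu,u'\rangle$ is the integral of $c$ against a Schwartz function. So dominated convergence gives the weak convergence.
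\end{proof}

In particular $\sum_\mu P_\mu=1$ weakly. We now prove a converse to part (b).

\begin{proposition}\label{criterion}
Let $A$ be a bounded operator. Suppose that
\[
\sup_\iota\ e^{s\rho(Y_\iota,Y_\iota')}\,\|K_\iota AK'_\iota\|<\infty
\]
for every $s$ and all families $(K_\iota)$, $(K'_\iota)$ localized at $(Y_\iota)$, $(Y'_\iota)$. Then $A\in\Psi(g)$.
\end{proposition}

\begin{proof}
Fix $k$, write $h_\mu=h_{X_\mu}$, and use the pairs $(\mu,\nu)$ as indices. By Lemma \ref{rules}(a), $h_\mu^kP_\mu$ is localized at $X_\mu$. Since $m_{X_\mu}\leq e^{\rho_{\mu\nu}}m_{X_\nu}$, the same lemma shows that $e^{-2k\rho_{\mu\nu}}P_\nu h_\mu^k$ is localized at $X_\nu$. The hypothesis, with $s=2k+s_0$, gives
\[
\|h_\mu^kP_\mu AP_\nu h_\mu^k\|\leq C_ke^{-s_0\rho_{\mu\nu}} .
\]
Summing over $\nu$ and using Lemma \ref{sum}, we get $\sup_\mu\|h_\mu^kP_\mu Ah_\mu^k\|<\infty$. By Lemma \ref{osc}, $(P_\mu A)$ is localized at $(X_\mu)$. So $A=\sum_\mu P_\mu A$ belongs to $\Psi(g)$, by Lemma \ref{rules}(c).
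\end{proof}

Let $b\in\dot S(g)$. Then $|b(Z)-b(X)|\leq Cd(X,Z)$. By Lemma \ref{chain}(a), there is $s$ such that
\begin{equation}\label{bcentered}
b-b(X)\ \text{ is bounded in }S(m_X^s,g),\text{ uniformly in }X .
\end{equation}
In particular $b^w$ acts on $\Sw$ and on $\Sw'$. So $(\ad b^w)A=b^wA-Ab^w$ is defined for every continuous $A:\Sw\to\Sw'$. We call such an operator bounded if it extends to a bounded operator on $L^2$.

\begin{lemma}\label{ad}
Let $b\in\dot S(g)$.

(a) $\ad b^w$ maps $\Psi(g)$ into itself, and bounded sets of symbols to bounded sets of symbols.

(b) If $b$ is real, $b^w$ is essentially self-adjoint on $\Sw$.
\end{lemma}

\begin{proof}
For $a\in S(1,g)$, the operators $(a\varphi_\mu)^w$ are localized at $X_\mu$. By \eqref{bcentered} and Lemma \ref{rules}(a), so are the commutators
\[
[b^w,(a\varphi_\mu)^w]=[(b-b(X_\mu))^w,(a\varphi_\mu)^w].
\]
Summing over $\mu$ with Lemma \ref{rules}(c) proves (a).

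For (b), let $u\in L^2$ with $b^wu\in L^2$, and put $Q_k=\sum_{\mu\leq k}P_\mu$. Then $Q_ku\in\Sw$, and $Q_ku\to u$ weakly. By (a) and (II), the sequence $b^wQ_ku=Q_kb^wu+[b^w,Q_k]u$ is bounded in $L^2$. It converges to $b^wu$ in $\Sw'$, hence weakly in $L^2$. A closed subspace is weakly closed, so $(u,b^wu)$ lies in the closure of the graph of $b^w|_{\Sw}$.
\end{proof}

\begin{observation}\label{groups}
Let $b\in\dot S(g)$ be real, let $A$ be bounded, and put $A(t)=e^{itb^w}Ae^{-itb^w}$. By Lemma \ref{ad}(b) and \cite[Section 6.2]{ABG}, $(\ad b^w)A$ is bounded if and only if $A(t)$ is strongly $C^1$. In that case $A$ preserves the domain of the closure of $b^w$, and
\[
A'(t)=i\,e^{itb^w}\bigl((\ad b^w)A\bigr)e^{-itb^w}.
\]
By iteration, $A(t)$ is $C^\infty$ in norm if and only if $(\ad b^w)^kA$ is bounded for every $k$. We then say that $A$ is \emph{smooth under} $e^{itb^w}$.
\end{observation}

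\begin{proposition}\label{hamilt}
If $g$ is geodesically temperate, there are finitely many real functions $b_1,\dots,b_J\in\dot S(g)$ and $\eps>0$ such that
\[
1+\max_j|b_j(X)-b_j(Y)|\geq c\,e^{\eps\rho(X,Y)}\qquad\text{for all }X,Y .
\]
\end{proposition}

\begin{proof}
By \eqref{gt}, $d(X_\mu,X_\nu)\leq r$ implies $e^{\rho_{\mu\nu}}\leq(2+r)^C$. By Lemma \ref{sum}, for fixed $\mu$ there are at most $C(2+r)^{Cs_0}$ such $\nu$. So Proposition \ref{embed} applies to the set $\{X_\mu\}$ with the distance $d$. It gives a $1$-Lipschitz map $F=(F_1,\dots,F_J)$ such that
\[
\max_j|F_j(X_\mu)-F_j(X_\nu)|\geq\tfrac12\,d(X_\mu,X_\nu)^{1/20}-C .
\]
Put $b_j=\sum_\mu F_j(X_\mu)\varphi_\mu$. For each $\nu$,
\[
b_j-F_j(X_\nu)=\sum_\mu\bigl(F_j(X_\mu)-F_j(X_\nu)\bigr)\varphi_\mu .
\]
At a point of $U_\nu$, only a bounded number of terms contribute to this sum and to its derivatives, and their coefficients are bounded. Hence $b_j\in\dot S(g)$, and $|b_j-F_j(X_\nu)|\leq C$ on $U_\nu$. The balls $U_\nu$ cover $W$ and have bounded $d$-diameter. Therefore $1+\max_j|b_j(X)-b_j(Y)|\geq c(2+d(X,Y))^{1/20}$, and \eqref{gt} finishes the proof.
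\end{proof}

\begin{theorem}\label{cordes}
Let $g$ be a geodesically temperate symplectic H\"ormander metric, and let $b_1,\dots,b_J$ be as in Proposition \ref{hamilt}. A bounded operator belongs to $\Psi(g)$ if and only if it is smooth under each of the groups $e^{itb_j^w}$.
\end{theorem}

\begin{proof}
Elements of $\Psi(g)$ are smooth by Lemma \ref{ad}(a) and Observation \ref{groups}.

Conversely, suppose that $(\ad b_j^w)^kA$ is bounded for all $j$ and $k$. Take families localized at $(Y_\iota)$ and $(Y'_\iota)$, and drop the index $\iota$. Fix $j$, and put
\[
\beta=(b_j-b_j(Y))^w,\qquad\beta'=(b_j-b_j(Y'))^w .
\]
For every continuous $B:\Sw\to\Sw'$,
\[
\bigl(b_j(Y)-b_j(Y')\bigr)B=(\ad b_j^w)B-\beta B+B\beta' .
\]
The three operations on the right commute. So $(b_j(Y)-b_j(Y'))^kKAK'$ is a linear combination, with multinomial coefficients up to sign, of the operators
\[
K\beta^{k_1}\,\bigl((\ad b_j^w)^{k_0}A\bigr)\,(\beta')^{k_2}K',\qquad k_0+k_1+k_2=k .
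\]
By \eqref{bcentered} and Lemma \ref{rules}(a), the families $K\beta^{k_1}$ and $(\beta')^{k_2}K'$ are localized, hence bounded in norm. It follows that
\[
\bigl(1+\max_j|b_j(Y)-b_j(Y')|\bigr)^k\,\|KAK'\|\leq C_k
\]
for every $k$. Propositions \ref{hamilt} and \ref{criterion} now give $A\in\Psi(g)$.
\end{proof}

For the Euclidean metric, the coordinates $x_j,\xi_j$ satisfy the conclusion of Proposition \ref{hamilt}. With this choice, Theorem \ref{cordes} is Cordes' theorem.

\chapter{}

In this chapter we show that geodesic temperance is necessary, and we collect the results. The idea is to build an operator that moves wave packets along given chains, and to apply Chebyshev polynomials to it. Throughout, $g$ is a symplectic H\"ormander metric.

\begin{definition}
The algebra $\Psi(g)$ is \emph{stable under $C^\infty$ functional calculus} if $f(A)\in\Psi(g)$ whenever $A=A^*\in\Psi(g)$ and $f\in C^\infty(\R)$.
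\end{definition}

\begin{lemma}\label{packets}
Suppose that $\Psi(g)$ is stable under $C^\infty$ functional calculus. Then there are a set $\Lambda\subset\N$ and an orthonormal family $(\psi_\mu)_{\mu\in\Lambda}$ in $L^2(\R^n)$ with the following properties. The projections $\kb{\psi_\mu}{\psi_\mu}$ are localized at the points $X_\mu$, and every point of $W$ is within a bounded $\rho$-distance of $\{X_\mu:\mu\in\Lambda\}$.
\end{lemma}

\begin{proof}
Let $\phi_\mu$ be a normalized ground state of $h_{X_\mu}$. By Lemma \ref{osc}, the projections $\kb{\phi_\mu}{\phi_\mu}$ are localized at $X_\mu$. By Lemma \ref{rules}(b), $|\langle\phi_\mu,\phi_\nu\rangle|\leq Ce^{-(s_0+1)\rho_{\mu\nu}}$.

Let $\Lambda$ be a maximal set of indices with $\rho_{\mu\nu}\geq R$ for distinct $\mu,\nu\in\Lambda$. The last assertion of the lemma follows from maximality. By Lemma \ref{sum}, for $\mu\in\Lambda$,
\[
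\sum_{\nu\in\Lambda\setminus\{\mu\}}|\langle\phi_\mu,\phi_\nu\rangle|\leq Ce^{-R}\leq\tfrac12
\]
if $R$ is large. Define $V:\ell^2(\Lambda)\to L^2$ by sending the $\mu$th basis vector to $\phi_\mu$. Schur's test gives $\frac12\leq V^*V\leq\frac32$.

The operator $S=VV^*=\sum_{\mu\in\Lambda}\kb{\phi_\mu}{\phi_\mu}$ is in $\Psi(g)$, by Lemma \ref{rules}(c). Take a real $f\in C^\infty(\R)$ equal to $s^{-1/2}$ on $[\frac12,\frac32]$. Then $f(S)V=V(V^*V)^{-1/2}$ is an isometry, so the vectors $\psi_\mu=f(S)\phi_\mu$ are orthonormal. By hypothesis $f(S)\in\Psi(g)$. So the projections $\kb{\psi_\mu}{\psi_\mu}=f(S)\kb{\phi_\mu}{\phi_\mu}f(S)$ are localized, by Lemma \ref{rules}(a).
\end{proof}

\begin{proposition}\label{necessary}
If $\Psi(g)$ is stable under $C^\infty$ functional calculus, then $g$ is geodesically temperate.
\end{proposition}

\begin{proof}
Take $\Lambda$ and $(\psi_\mu)$ from Lemma \ref{packets}, and suppose that \eqref{gt} fails.

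\medskip\noindent\underline{Step 1: disjoint paths.} Join distinct $\mu,\nu\in\Lambda$ by an edge when $\rho_{\mu\nu}\leq R'$. Replace each point of a chain from Lemma \ref{chain}(b) by a point $X_\mu$, $\mu\in\Lambda$, at bounded $\rho$-distance from it. If $R'$ is large enough, this gives a walk in the graph. Removing repetitions and loops gives a simple path with the same ends and no more edges.

Call a simple path $\mu_0,\dots,\mu_k$ \emph{$L$-bad} if $\rho_{\mu_0\mu_k}\geq L\log(2+k)$. Since \eqref{gt} fails, there are $L$-bad paths for every $L>0$.

Moreover, such paths can be chosen to avoid any given set of $e$ vertices. Indeed, deleting these vertices from an $L'$-bad path with $k$ edges removes at most $2e$ edges and leaves at most $e+1$ subpaths. By the triangle inequality, the ends of one subpath are at $\rho$-distance at least
\[
\frac{L'\log(2+k)-2eR'}{e+1}.
\]
That subpath is $L$-bad if $L'$ is large. So we can choose, by induction, pairwise disjoint paths $\gamma_1,\gamma_2,\dots$ such that $\gamma_L$ is $L$-bad.

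\medskip\noindent\underline{Step 2: the operator.} Orient each path, and define
\[
A=\frac12\sum\bigl(\kb{\psi_\mu}{\psi_\nu}+\kb{\psi_\nu}{\psi_\mu}\bigr),
\]
where the sum is over the oriented edges $(\mu,\nu)$ of all the $\gamma_L$. Then $A=A^*$ and $\|A\|\leq1$.

For such an edge, $\rho_{\mu\nu}\leq R'$. So the projections on $\psi_\mu$ and on $\psi_\nu$ are both localized at $X_\mu$. By Lemma \ref{osc}, the norms $\|h_{X_\mu}^k\psi_\mu\|$ and $\|h_{X_\mu}^k\psi_\nu\|$ are bounded for each $k$. The same lemma then shows that the terms of the sum are localized at $X_\mu$. Each $\mu$ is the origin of at most one edge. Hence $A\in\Psi(g)$, by Lemma \ref{rules}(c).

\medskip\noindent\underline{Step 3: the contradiction.} By hypothesis, $f(A)\in\Psi(g)$ for every $f\in C^\infty([-1,1])$. The map sending $f$ to the symbol of $f(A)$ has a closed graph, by (II) and the spectral theorem. So it is continuous from $C^\infty([-1,1])$ to $S(1,g)$. By Lemma \ref{rules}(b), there is $l$ such that
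\[
|\langle f(A)\psi_\mu,\psi_\nu\rangle|\leq C\,\|f\|_{C^l([-1,1])}\,e^{-\rho_{\mu\nu}}\qquad\text{for all }f\text{ and all }\mu,\nu\in\Lambda .
\]

Write $\gamma_L=(\mu_0,\dots,\mu_k)$; here $k\geq1$. The number $\langle A^j\psi_{\mu_0},\psi_{\mu_k}\rangle$ is $0$ for $j<k$ and $2^{-k}$ for $j=k$. Let $f$ be the Chebyshev polynomial of degree $k$. Its leading coefficient is $2^{k-1}$, so $\langle f(A)\psi_{\mu_0},\psi_{\mu_k}\rangle=\frac12$. It is bounded by $1$ on $[-1,1]$, so Markov's inequality gives $\|f\|_{C^l}\leq Ck^{2l}$. Therefore
\[
(2+k)^L\leq e^{\rho_{\mu_0\mu_k}}\leq Ck^{2l},
\]
with $C$ and $l$ independent of $L$. This is impossible for large $L$.
\end{proof}

We can now state the main theorem. Closed derivations and their smooth elements are defined in Appendix B. The implications from (i) to (iii) and to (v) are due to Bony \cite{Bo1,Bo2}.

\begin{theorem}\label{main}
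For a symplectic H\"ormander metric $g$ on $\R^{2n}$, the following are equivalent.
\begin{enumerate}
\item[(i)] The metric $g$ is geodesically temperate.
\item[(ii)] There are finitely many real $b_1,\dots,b_J\in\dot S(g)$ such that $\Psi(g)$ is the set of bounded operators that are smooth under each group $e^{itb_j^w}$.
\item[(iii)] $\Psi(g)$ is the set of bounded operators $A$ such that $(\ad b_1^w)\cdots(\ad b_k^w)A$ is bounded for every $k$ and all $b_1,\dots,b_k\in\dot S(g)$.
\item[(iv)] $\Psi(g)$ is the algebra of smooth elements for some family of closed derivations of the algebra of bounded operators on $L^2(\R^n)$.
\item[(v)] $\Psi(g)$ is stable under $C^\infty$ functional calculus.
\end{enumerate}
\end{theorem}

\begin{proof}
That (i) implies (ii) is Theorem \ref{cordes}.

Assume (ii). An operator whose iterated commutators are all bounded is smooth under the groups, by Observation \ref{groups}, so it belongs to $\Psi(g)$. The reverse inclusion is Lemma \ref{ad}(a). So (iii) holds.

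Assume (iii). For real $b\in\dot S(g)$, consider $\ad b^w$ on the set of bounded $A$ for which $(\ad b^w)A$ is bounded. Its graph is closed, and it is a derivation by Observation \ref{groups}. Real and imaginary parts of elements of $\dot S(g)$ belong to $\dot S(g)$. So this family of derivations satisfies (iv).

Finally, (iv) implies (v) by Proposition \ref{funcalc}, and (v) implies (i) by Proposition \ref{necessary}.
\end{proof}

\begin{corollary}
If $n=1$, statements (ii)--(v) hold for every symplectic H\"ormander metric. For every $n\geq2$ there is a symplectic H\"ormander metric $g$ on $\R^{2n}$ with the following properties.

(a) There are a real $a\in S(1,g)$ and $f\in C_c^\infty(\R)$ such that $f(a^w)\notin\Psi(g)$.

(b) Some bounded operator outside $\Psi(g)$ has bounded iterated commutators, of all orders, with the operators $b^w$, $b\in\dot S(g)$.

(c) $\Psi(g)$ is not the algebra of smooth elements for any family of closed derivations. Nor is it the set of operators with norm-smooth conjugation orbit under any unitary representation of a Lie group.
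\end{corollary}

\begin{proof}
Combine Theorem \ref{main} with Theorems \ref{plane} and \ref{example}. For (b) use also Lemma \ref{ad}(a), and for the last assertion use Observation \ref{lie}.
\end{proof}

\appendix
\chapter{}

Here we prove the embedding result used in Chapter 3. Embeddings of graphs of polynomial growth in $\mathbb Z^J$ are due to Krauthgamer and Lee \cite{KL}, and coarse embeddings with much better bounds than ours are due to Bernshteyn and Yu \cite{BY}. We include a short proof of the weak form that we need. The use of exponential random shifts comes from \cite{MPX}.

\bigskip
Let $(\Gamma,d)$ be a countable metric space. Assume that, for some $\kappa\geq1$ and all large $r$, every closed ball $B(x,r)$ has at most $r^\kappa$ points. We use the maximum norm on $\R^J$.

We need the Lov\'asz local lemma \cite[Chapter 5]{AS} in the following form. Consider finitely many events, each determined by a set of independent random variables. Suppose that each event has probability at most $P$ and shares variables with at most $Q$ other events. If $eP(Q+1)\leq1$, then with positive probability none of the events occurs.

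\begin{lemma}\label{onescale}
Fix an integer $J_0>24\kappa$. For every large $r$ there is a map $F_r:\Gamma\to[0,r]^{J_0}$, with Lipschitz constant at most $r^{-1/4}$, such that
\[
|F_r(x)-F_r(y)|\geq r^{1/4}\qquad\text{whenever }r\leq d(x,y)\leq r^5 .
\]
\end{lemma}

\begin{proof}
Let $H=(\kappa+1)\log r$, and let $(\zeta_z)_{z\in\Gamma}$ be independent exponential variables of mean one. Put
\[
f(x)=\max_{z\in\Gamma}\Bigl(\min(\zeta_z,H)-\frac{3H}r\,d(x,z)\Bigr).
\]
The term $z=x$ is nonnegative, so only the points $z\in B(x,r/3)$ matter. The function $f$ takes values in $[0,H]$ and has Lipschitz constant at most $3H/r$.

Let $\tilde f(x)$ be the maximum of $\zeta_z-3Hd(x,z)/r$ over $z\in B(x,r/3)$. It differs from $f(x)$ with probability at most $r^\kappa e^{-H}=1/r$. For $s\geq0$, condition on the first point $z$ of the ball, in a fixed order, whose term is at least $s$. The excess of that term over $s$ is exponential of mean one. So $\tilde f(x)\in[s,s+\tau]$ has probability at most $\tau$.

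If $d(x,y)\geq r$, then $f(y)$ is independent of the variables that define $f(x)$ and $\tilde f(x)$. Hence
\[
\operatorname{Prob}\bigl(|f(x)-f(y)|<r^{-1/4}\bigr)\leq2r^{-1/4}+r^{-1}\leq3r^{-1/4}.
\]

Take $J_0$ independent copies $f_1,\dots,f_{J_0}$. For a pair $\{x,y\}$ with $r\leq d(x,y)\leq r^5$, consider the event that $|f_j(x)-f_j(y)|<r^{-1/4}$ for all $j$. Its probability is at most $(3r^{-1/4})^{J_0}$. It shares variables only with pairs that have a point in $B(x,r)\cup B(y,r)$, and there are at most $2r^{6\kappa}$ of these. Since $J_0>24\kappa$, the local lemma applies for large $r$. So any finite set of these events can be avoided.

The events are open subsets of the compact space of values of the truncated variables, which is a product of copies of $[0,H]$. So all of them can be avoided at once. For such a choice, take $F_r=r^{1/2}(f_1,\dots,f_{J_0})$. The required bounds hold as soon as $3H\leq r^{1/4}$.
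\end{proof}

\begin{proposition}\label{embed}
There are $J\in\N$ and a $1$-Lipschitz map $F:\Gamma\to\R^J$ such that $|F(x)-F(y)|\geq\frac12d(x,y)^{1/20}$ whenever $d(x,y)$ is large enough.
\end{proposition}

\begin{proof}
Take $r_1$ large, put $r_{k+1}=r_k^5$, and fix a point $o\in\Gamma$. Let $J=2J_0$ and
\[
F=\Bigl(\sum_{k\text{ odd}}\bigl(F_{r_k}-F_{r_k}(o)\bigr),\ \sum_{k\text{ even}}\bigl(F_{r_k}-F_{r_k}(o)\bigr)\Bigr).
\]
The series converge, and $F$ is $1$-Lipschitz, because $\sum_kr_k^{-1/4}\leq1$.

Suppose that $r_k\leq d(x,y)<r_{k+1}$, and consider $F(x)-F(y)$ in the block that contains the index $k$. The $k$th term has norm at least $r_k^{1/4}$. The terms of index at most $k-2$ contribute at most $2r_k^{1/25}$. The terms of index at least $k+2$ contribute at most $2r_{k+2}^{-1/4}r_{k+1}\leq1$. So $|F(x)-F(y)|\geq\frac12r_k^{1/4}\geq\frac12d(x,y)^{1/20}$.
\end{proof}

\chapter{}

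Here we recall why smoothness with respect to derivations is preserved by $C^\infty$ functions. The result is well known; see \cite{BlC} for a general theory.

\begin{definition}
A \emph{closed derivation} of a unital $C^*$-algebra $\mathfrak B$ is a linear map $\delta$ from a unital subalgebra of $\mathfrak B$ to $\mathfrak B$ that satisfies the Leibniz rule and has a norm-closed graph. Given a family of closed derivations, its \emph{smooth elements} are the elements in the domain of every finite product $\delta_1\cdots\delta_k$ of members of the family.
\end{definition}

\begin{proposition}\label{funcalc}
If $A=A^*$ is a smooth element and $f\in C^\infty(\R)$, then $f(A)$ is a smooth element.
\end{proposition}

\begin{proof}
By the Leibniz rule, the smooth elements form an algebra $\mathfrak A$. Since the derivations are closed, $\mathfrak A$ is complete for the seminorms $\|\delta_1\cdots\delta_kB\|$, $k\geq0$. The Leibniz rule also gives $\|\delta_1\cdots\delta_k(A^j)\|\leq Cj^k(1+\|A\|)^j$. So the series for $e^{isA}$ converges in $\mathfrak A$, locally uniformly in $s$, and
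\[
\delta(e^{isA})=i\int_0^se^{irA}\,\delta(A)\,e^{i(s-r)A}\,dr .
\]
The exponentials are unitary for real $s$. By induction on $k$, we get $\|\delta_1\cdots\delta_k\,e^{isA}\|\leq C(1+|s|)^k$. We may assume that $f$ has compact support. Then $f(A)=(2\pi)^{-1}\int\hat f(s)e^{isA}ds$, and this integral converges in $\mathfrak A$.
\end{proof}

\begin{observation}\label{lie}
Let $U$ be a unitary representation of a Lie group, and suppose that $A=A^*$ has a norm-smooth orbit $\gamma\mapsto U_\gamma AU_\gamma^*$. The orbit of $f(A)$ is $\gamma\mapsto f(U_\gamma AU_\gamma^*)$. The estimates above, with partial derivatives in local coordinates in place of the $\delta_j$, show that it is also norm-smooth.
\end{observation}

\end{document}
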